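\documentclass[leqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[lem]{Question}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\ehk}{e_{\mathrm{HK}}}
\newcommand{\gitq}{/\!\!/}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
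\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\frk}{frk}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\wt}{wt}

\title[Limits of Frobenius invariants]{Limit Hilbert--Kunz multiplicities
and $F$-signatures of quotients by groups of semisimple rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 13A35; Secondary 13A50, 14D23}
\keywords{Hilbert--Kunz multiplicity, $F$-signature, good moduli spaces,
binary forms}

\begin{document}

\begin{abstract}
We prove that the Hilbert--Kunz multiplicities and the $F$-signatures of the
reductions modulo $p$ of a reductive quotient singularity converge to rational
numbers as $p\to\infty$, provided that the group has semisimple rank at most
one. This covers the ring of invariants of every system of binary forms, and
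for these rings we compute the limit $F$-signature in closed form.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior of Frobenius invariants of a singularity as
the characteristic tends to infinity. We prove two results: (1) the limit
Hilbert--Kunz multiplicity and the limit $F$-signature exist, and are rational,
at every point of the good moduli space of a smooth stack where the stabilizer
has semisimple rank at most one, and (2) for the invariants of any system of
binary forms, the limit $F$-signature is given by an explicit formula.

The Hilbert--Kunz multiplicity \cite{monsky} and the $F$-signature
\cite{tucker} are defined only in positive characteristic. To attach them to a
singularity in characteristic zero, one needs a positive answer to the
following well-known question; see \cite{trivedi}, \cite{blm} and \cite{cstz}.

\begin{question}\label{question}
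Let $R$ be the local ring of a closed point on a variety of characteristic
zero, and let $R_p$ denote its reductions to characteristic $p$. Do
$\ehk(R_p)$ and $s(R_p)$ converge as $p\to\infty$?
\end{question}

For toric rings \cite{watanabe}, \cite{singh} and for quotients by finite
groups \cite{wy}, the invariants do not depend on $p\gg0$. When they do depend
on $p$, the question is much harder. The limit Hilbert--Kunz multiplicity
exists for two-dimensional standard graded domains by a theorem of Trivedi
\cite{trivedi}. Both limits exist for diagonal hypersurfaces, by Gessel--Monsky
\cite{gm} and Caminata--Shideler--Tucker--Zerman \cite{cstz}. For reductive
quotient singularities, Takagi and Yamaguchi \cite{ty} show that $s(R_p)$ stays
bounded away from zero. The work closest to ours is that of Raedschelders,
\v{S}penko and Van den Bergh \cite{rsv}. They decompose the Frobenius
push-forward of the coordinate ring of the Grassmannian $\mathrm{Gr}(2,n)$,
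which is the ring of $\SL_2$-invariants of $n$ \emph{linear} binary forms. We
know of no earlier convergence result for binary forms of arbitrary degrees.

In Section \ref{sec-limits} we prove the following (see Section
\ref{sec-notation} for the definitions).

\begin{thm}\label{thm-main}
Let $\cX$ be a smooth Artin stack of finite type with affine diagonal over an
algebraically closed field $k$ of characteristic zero, and let $\cX\to Y$ be a
good moduli space. Let $x\in\cX(k)$ be a closed point with image $y$, and
suppose that its stabilizer has semisimple rank at most one. Then the limit
$F$-signature of $Y$ at $y$ exists, and so does the limit Hilbert--Kunz
multiplicity of every $\fm_y$-primary ideal. These limits are rational numbers,
and the error in characteristic $p$ is $O(1/p)$.
\end{thm}

The stabilizer may be disconnected and may have a center of any dimension. The
theorem applies to all rings of invariants and of covariants of systems of
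binary forms, and hence to the invariants of every linear action of $\GG_a$. It
also applies to the cones over the moduli spaces of weighted points on a line,
and to all points of the moduli spaces of semistable bundles of rank two on a
smooth projective curve.

Write $V_b$ for the space of binary forms of degree $b$, and $V_{-1}=0$. In
Section \ref{sec-formula} we evaluate one of the limits.

\begin{thm}\label{thm-formula}
Let $V=V_{\delta_1}\oplus\cdots\oplus V_{\delta_m}$ be a representation of
$\SL_2$ over $k$. Let $w_1,\dots,w_h$ be its positive weights, and suppose that
$h\ge3$. Let $o$ be the number of odd $\delta_t$, and put $\kappa=2$ if $o=0$
and $\kappa=1$ otherwise. Define integers $c_l$ by
\[
\sum_l c_lz^l=\prod_{i=1}^h\,(z^{w_i}-2+z^{-w_i}).
\]
Let $\gamma$ be the multiplicity of the weight $0$ minus that of the weight $1$
in the exterior algebra of $\bigoplus_tV_{\delta_t-1}$. Then the limit
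$F$-signature of $k[V]^{\SL_2}$ at its vertex is
\[
\frac{2\kappa}{(w_1\cdots w_h)^2}\left(-\sum_{l>0}\frac{c_l\,l^{2h-3}}{(2h-3)!}
-(\gamma-2)\sum_{r\ge1}\frac{(1-(-1)^r)^{o}}{(\pi r)^{2h-2}}\right),
\]
where $0^0=1$.
\end{thm}

If $h\le2$, the ring of invariants is a polynomial ring. The formula gives
$5/108$ for the binary quintic and $2399/51840$ for the binary sextic; see
Example \ref{ex-values}.

Both theorems rest on Theorem \ref{thm-decomposition}. It expresses the
invariants of the Frobenius kernel of $\SL_2$ through finitely many modules
that do not depend on $p$, with explicit multiplicities. The idea of recovering
these invariants from the higher cohomology of the Frobenius kernel comes from
\cite{rsv}, and the reduction of that cohomology to a Borel subgroup is the
method of Andersen and Jantzen \cite{aj}. Forms of arbitrary degree are handled
by Proposition \ref{prop-periodicity}. This is an infinitesimal analogue of the
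Almkvist--Fossum periodicity for symmetric powers of $\ZZ/p$-modules \cite{af},
in a form that respects both the Borel subgroup and multiplication by $p$-th
powers.

We do not answer Question \ref{question} in general, and we prove nothing about
stabilizers of higher semisimple rank; see Remark \ref{rem-rank}.

\section{Notation}\label{sec-notation}

Throughout, $k$ is an algebraically closed field of characteristic zero and $p$
is an odd prime. Good moduli spaces are those of \cite{alper-good}.

\subsection*{Frobenius invariants}
Let $R$ be a domain of dimension $d$ and of finite type over a perfect field.
Let $\fm$ be a rational point and $I$ an $\fm$-primary ideal. The letter
$\varphi$ denotes either of the two functions
\[
\varphi(M)=\ell(M/IM),\qquad \varphi(M)=\frk(M)
\]
on finite $R$-modules, where $\frk(M)$ is the largest rank of a free summand of
$M_\fm$. Equivalently, $\frk(M)$ is the rank of the pairing
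$M\times\Hom(M,R)\to R/\fm$. Both functions are additive on direct sums. In
characteristic $p$, the limit
\[
\overline\varphi(R)=\lim_{e\to\infty}\varphi(F^e_*R)/p^{ed}
\]
exists by \cite{monsky} and \cite{tucker}. It is $\ehk(I)$ in the first case
and $s(R_\fm)$ in the second.

\subsection*{Reduction modulo $p$}
Suppose now that the ground field is $k$. Choose a model of $(R,\fm,I)$ over a
finitely generated subring $A\subseteq k$. For a closed point $\fp\in\Spec A$,
a subscript $\fp$ denotes the fiber, and $p$ is the characteristic of $A/\fp$.
A statement holds \emph{for general $\fp$} if it holds at all closed points of
a dense open subset of $\Spec A$. Implied constants never depend on $\fp$.

\begin{defn}
We say that $\overline\varphi$ \emph{has limit $\lambda$} on $R$, with error
$O(1/p)$, if $\overline\varphi(R_\fp)=\lambda+O(1/p)$ for general $\fp$.
\end{defn}

This condition is unaffected by enlarging $A$, so it does not depend on the
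model. It is also unaffected by passing to an \'etale neighborhood of $\fm$,
so it makes sense at a point of an algebraic space.

By generic freeness, kernels, cokernels and $\Hom$ of fixed finite $R$-modules
commute with passage to a general fiber. In particular, for a fixed finite
$R$-module $M$,
\begin{equation}\label{eq-constant}
\varphi(M_\fp)=\varphi(M)\quad\text{for general }\fp.
\end{equation}

\subsection*{Representations of $\SL_2$}
Let $G=\SL_2$ over $\FF_p$. Let $B$ be the Borel subgroup whose unipotent
radical $U$ has root $-2$, and let $\chi_a$ be its character of weight $a$.
Frobenius kernels carry a subscript $1$, and $X^{(1)}$ is the Frobenius twist
of $X$. Modules over $G/G_1$ and $B/B_1$ are regarded as modules over $G$ and
$B$ by removing the twist. We put $V_b=\Sym^bV_1$. We write $\dim_aX$ for the
multiplicity of the weight $a$ in $X$, and
\[
(X:b)=\dim_bX-\dim_{b+2}X
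\]
for the coefficient of $\ch V_b$ in the character $\ch X$. We recall four
standard facts; see \cite[II.4, II.5, II.10 and II.E]{jantzen}.

\begin{enumerate}
\item[(R1)] For $\ind=\ind_B^G$ we have $R^i\ind=0$ when $i\ge2$. The complex
$R\ind\chi_a$ is $V_a$ for $a\ge-1$, and $V_{-a-2}^*[-1]$ for $a\le-2$.
\item[(R2)] A $G$-module whose weights are less than $p$ is a direct sum of
modules $V_b$. There are no higher $\Ext_G$ groups between two such modules.
\item[(R3)] The Steinberg module $\St=V_{p-1}$ is self-dual, and it is
projective and injective over $G_1$. A direct summand of a tensor product of
modules $V_b$ with $b<p$ is a tilting module. It is therefore the direct sum of
a $G_1$-projective module and of modules $V_a$ with $a\le p-2$.
\item[(R4)] Modules with a good filtration include the $V_b$, and they are
closed under tensor products, direct summands and cokernels of injections. Such
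a module satisfies $\dim X^G=(X:0)$.
\end{enumerate}

A $U_1$-module is a module over $\FF_p[f]/(f^p)$, where $f$ has weight $-2$. A
$G_1$-projective module is $U_1$-free, and the tensor product of a $U_1$-free
module with any module is $U_1$-free. For a $B$-module $X$, the weight spaces
of $H^*(B_1,X)$ are computed by the part of the complex
\begin{equation}\label{eq-periodic}
X\xrightarrow{f}X\otimes\chi_2\xrightarrow{f^{p-1}}X\otimes\chi_{2p}
\xrightarrow{f}X\otimes\chi_{2p+2}\xrightarrow{f^{p-1}}\cdots
\end{equation}
in weights divisible by $p$.

\section{Invariants of the Frobenius kernel}\label{sec-kernel}

In this section $G=\SL_2$ and the ground field is $\FF_p$.

\subsection*{Setup}
Fix integers $\delta_1,\dots,\delta_m\ge0$ with $\delta=\sum\delta_t\ge3$, and
assume that $p$ is large in terms of them. The ring
\[
S=\Sym(V_{\delta_1}\oplus\cdots\oplus V_{\delta_m})
\]
has dimension $n=\delta+m$ and is graded by $\NN^m$. For $c\in\NN^m$ put
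$\langle c\rangle=\sum\delta_tc_t$. By an \emph{equivariant module} we mean a
$\ZZ^m$-graded $S$-module with a compatible action of $G$. The finite ones form
a Krull--Schmidt category.

Let $J=\{0,\dots,p-1\}^m$. For $j\in J$ set
\[
X_j=\bigoplus_{c\in\NN^m}S_{j+pc},\qquad M_j=X_j^{G_1}.
\]
These are modules over the ring $S^p$ of $p$-th powers. We grade them by $c$
and identify $S^p$ with $S$ by Frobenius, so that $M_j$ is a finite equivariant
module. We also put $\overline S=S/(S^p)_+S$.

For $j\in J$, the module $S_j$ is a direct summand of
$\bigotimes_tV_{\delta_t}^{\otimes j_t}$, so (R3) applies to it. Define
$\mu_i(j)$ to be the number of summands of $S_j$ isomorphic to $V_0$ if $i$ is
even, and to $V_{p-2}$ if $i$ is odd. Then
\begin{equation}\label{eq-mu}
\begin{aligned}
\mu_0(j)&=\textstyle\sum_{s\in\ZZ}(\dim_{2ps}S_j-\dim_{2ps+2}S_j),\\
\mu_1(j)&=\textstyle\sum_{s\in\ZZ}(\dim_{2ps+p-2}S_j-\dim_{2ps+p}S_j).
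\end{aligned}
\end{equation}
Indeed, both sums take the required values on $V_a$ for $a\le p-2$. They vanish
on a $U_1$-free module, because its weights come in strings
$a,a-2,\dots,a-2(p-1)$.

Let $E=\bigoplus_tV_{\delta_t-1}$, with the $t$-th summand in the same degree
as $V_{\delta_t}\subseteq S$. It has dimension $\delta$. The products
$V_{\delta_t-1}\otimes V_1\to V_{\delta_t}$ and the self-duality of $V_1$ define
a map $\psi\colon E\otimes S\to V_1\otimes S$. For $i\ge1$ let
\[
K_i=\ker(\Lambda^iE\otimes S\longrightarrow\Lambda^{i-1}E\otimes V_1\otimes S)
\]
be the kernel of contraction with $\psi$. Note that this map is defined over
$\ZZ$.

\begin{thm}\label{thm-decomposition}
There is a finite set $\Sigma\subseteq\NN\times\NN^m$ with the following
property. For all $p\gg0$ and all $j\in J$, the identity
\[
[M_j]=\sum_{i=1}^{\delta-2}\mu_i(j)[K_i]
+\sum_{(b,c)\in\Sigma}a_{b,c}(j)[V_b\otimes S(-c)]
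\]
holds in the split Grothendieck group of finite equivariant modules. Here
\begin{multline}\label{eq-a}
a_{b,c}(j)=(\overline S_{j+pc}\otimes V_b^{(1)}:0)\\
-\sum_{s,t\ge0,\ s+t\ge1}(-1)^t\mu_{s+t}(j)\,
\bigl((\Lambda^sE)_c\otimes V_t:b\bigr),
\end{multline}
and this number is zero for $(b,c)\notin\Sigma$.
\end{thm}

The proof occupies the rest of the section.

\subsection*{Syzygies of a scroll}
Let $y_t$ be a highest weight vector of $V_{\delta_t}$. Killing all the other
weight vectors gives a quotient $B$-algebra $\cO=\FF_p[y_1,\dots,y_m]$ of $S$,
on which $U$ acts trivially. For $i\ge1$ consider the equivariant module
\[
Z_i=\ind(\chi_i\otimes\cO)=\bigoplus_{c\in\NN^m}V_{i+\langle c\rangle}.
\]
Its support has dimension $m+1$. It is resolved by a complex of
Eagon--Northcott type, which we obtain by the geometric technique of
\cite[Chapter 5]{weyman}.

\begin{lem}\label{lem-resolution}
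There are exact sequences of equivariant modules
\begin{gather*}
0\to K_i\to\Lambda^iE\otimes S\to\Lambda^{i-1}E\otimes V_1\otimes S\to\cdots
\to V_i\otimes S\to Z_i\to0,\\
\cdots\to\Lambda^{i+4}E\otimes V_2^*\otimes S\to
\Lambda^{i+3}E\otimes V_1^*\otimes S\to\Lambda^{i+2}E\otimes S\to K_i\to0.
\end{gather*}
In particular $K_{\delta-2}\cong\Lambda^\delta E\otimes S$, and $K_i=0$ for
$i>\delta-2$. The same holds over $k$.
\end{lem}

\begin{proof}
The ideal of $\cO$ is generated by the space of linear forms
$E\otimes\chi_{-1}$. Hence $\chi_i\otimes\cO$ has a Koszul resolution with
terms $\Lambda^sE\otimes\chi_{i-s}\otimes S$. Apply $R\ind$. By (R1), the
resulting spectral sequence converges to $Z_i$ in degree zero and has two rows.
One has terms $\Lambda^sE\otimes V_{i-s}\otimes S$ for $s\le i$, and its
differential is contraction with $\psi$. The other has terms
$\Lambda^sE\otimes V_{s-i-2}^*\otimes S$ for $s\ge i+2$. The only possible
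higher differential goes from the cokernel at $s=i+2$ to the kernel $K_i$ at
$s=i$. It must be an isomorphism, and both rows must be exact at all other
$s>0$.
\end{proof}

\subsection*{Periodicity}
Regard $N=\bigoplus_{j\in J}S_j$ as a quotient algebra of $S$. There is an
algebra map $S\to N\otimes\cO$ sending a linear form $v$ to
$v\otimes1+1\otimes v$. Compose it with the projection $\cO\to\cO^p$ that kills
the monomials which are not $p$-th powers. The result
\[
\theta\colon S\longrightarrow N\otimes\cO^p
\]
is $B$-equivariant and $S^p$-linear, where $S^p$ acts through the second
factor. It sends $X_j$ to $S_j\otimes\cO^p$.

\begin{prop}\label{prop-periodicity}
The map $\theta$ is surjective and its kernel is $U_1$-free.
\end{prop}

\begin{proof}
The map $\theta$ is the tensor product of the corresponding maps for the
individual summands. We may therefore assume that $S=\Sym V_b$ with $b<p$.
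Choose variables $x_0,\dots,x_{b-1},x_b=y$ with $fx_0=0$ and $fx_i=x_{i-1}$.
Write monomials as $x^\alpha y^{u+pc}$ with $\alpha\in\NN^b$ and $0\le u<p$.
Then
\[
\theta(x^\alpha y^{u+pc})=
\begin{cases}x^\alpha y^u\otimes y^{pc}&\text{if }|\alpha|+u<p,\\
0&\text{otherwise.}\end{cases}
\]
So $\theta$ is surjective, and its kernel $Q$ is spanned by the monomials with
$|\alpha|+u\ge p$. If $b=0$, then $Q=0$.

Let $b\ge1$. We first check that $S_{p-1}$ is $U_1$-free. Evaluate characters
at $e^{\pi\sqrt{-1}/p}$. The value is zero on $U_1$-free modules, and it is
positive on $V_a$ for $a\le p-2$. On $S_{p-1}$ it is
\[
\prod_{s=1}^b\frac{\sin(\pi(p-1+s)/p)}{\sin(\pi s/p)}=0.
\]
The claim now follows from (R3).

As an algebra with an action of $U_1$, the quotient $S/(x_0)$ is
$\Sym V_{b-1}$. By induction on $b$, the corresponding kernel $Q'$ is free. The
description of $Q$ by monomials gives, for $\nu>0$, exact sequences of
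$U_1$-modules
\begin{align*}
&0\to Q_{\nu-1}\xrightarrow{x_0}Q_\nu\to Q'_\nu\to0&&\text{if }p\nmid\nu,\\
&0\to S_{\nu-1}\xrightarrow{x_0}Q_\nu\to Q'_\nu\to0&&\text{if }p\mid\nu.
\end{align*}
In the second case $S_{\nu-1}$ is an extension of $S_{p-1}$ by $Q_{\nu-1}$.
Since $Q_0=0$, induction on $\nu$ shows that every $Q_\nu$ is free.
\end{proof}

\subsection*{Cohomology}
We take derived functors in categories of graded $S^p$-modules with a
compatible group action. Forgetting the module structure has an exact left
adjoint. It therefore preserves injectives and commutes with the derived
functors below.

\begin{prop}\label{prop-cohomology}
Let $j\in J$.
\begin{enumerate}
\item[(i)] For all $i\ge0$ we have $R^1\ind H^i(B_1,X_j)=0$ and
$H^i(G_1,X_j)=\ind H^i(B_1,X_j)$.
\item[(ii)] For every $L\ge1$, there is an isomorphism
\[
\tau^{\le L}\tau^{\ge1}R\Gamma(G_1,X_j)\cong
\bigoplus_{i=1}^LZ_i^{\oplus\mu_i(j)}[-i]
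\]
in the derived category of equivariant modules.
\end{enumerate}
\end{prop}

\begin{proof}
Let $a\le p-2$. The complex \eqref{eq-periodic} for $V_a$ has one-dimensional
cohomology in each degree. The weight is $2ps-a$ in degree $2s$, and it is
$2ps+a+2$ in degree $2s+1$. Keeping the weights divisible by $p$ and removing
the twist, we find that $H^i(B_1,S_j)=\chi_i^{\oplus\mu_i(j)}$ for $i\ge1$.

The reduced cobar complex shows that the weights of $H^{s+1}(U,\FF_p)$ are at
least $2s+2$. Hence $\Ext_B^{s+1}(\chi_{i+s},\chi_i)=0$ for $s\ge1$. It follows
by induction on $L$ that $\tau^{\le L}\tau^{\ge1}R\Gamma(B_1,S_j)$ is the
direct sum of its shifted cohomology modules. Now $B_1$ acts trivially on
$\cO^p$, and $\theta$ is an isomorphism on $H^i(B_1,-)$ for $i\ge1$ by
Proposition \ref{prop-periodicity}. Therefore
\begin{equation}\label{eq-borel}
\tau^{\le L}\tau^{\ge1}R\Gamma(B_1,X_j)\cong
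\bigoplus_{i=1}^L(\chi_i\otimes\cO)^{\oplus\mu_i(j)}[-i].
\end{equation}
By (R1), $R^1\ind$ vanishes on $H^i(B_1,X_j)$ for $i\ge1$.

For any $G$-module $X$ we have $R\ind X=X$. Composing right adjoints gives
\begin{equation}\label{eq-ind}
R\Gamma(G_1,X)=R\ind R\Gamma(B_1,X).
\end{equation}
To treat $i=0$, let $\Omega$ be the kernel of the pairing
$\St\otimes\St\to\FF_p$. We have an exact sequence
\[
(X_j\otimes\St\otimes\St)^{B_1}\to X_j^{B_1}\to
H^1(B_1,X_j\otimes\Omega)\to0.
\]
By \eqref{eq-ind}, $R^1\ind$ of the first term is
$H^1(G_1,X_j\otimes\St\otimes\St)=0$. By Proposition \ref{prop-periodicity},
the third term is $H^1(B_1,S_j\otimes\Omega)\otimes\cO$. The $G_1$-projective
part of $S_j$ contributes nothing to it. For $a\le p-2$, the module
$H^1(B_1,V_a\otimes\Omega)$ is a quotient of $V_a^{B_1}$, which is $\chi_0$ if
$a=0$ and zero otherwise. So the third term is a sum of copies of $\cO$, and
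$R^1\ind$ vanishes on it. Since $R^1\ind$ is right exact, it also vanishes on
$X_j^{B_1}$.

Thus all cohomology modules of $R\Gamma(B_1,X_j)$ are acyclic for $\ind$. This
gives (i), and it shows that $R\ind$ commutes with the truncations of this
complex. Applying $R\ind$ to \eqref{eq-borel} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-decomposition}]
Here ``bounded'' means bounded independently of $p$ and $j$. Put $L=n+1$.

We first represent $R\Gamma(G_1,X_j)$ by free modules. Let $\Omega'$ be the
cokernel of $\FF_p\to\St\otimes\St$. The modules
$I^i=\St\otimes\St\otimes(\Omega')^{\otimes i}$ form a resolution of $\FF_p$ by
$G$-modules that are injective over $G_1$. The weights of $I^i$ are at most
$2p(i+1)$. The complex
\[
C^i=(X_j\otimes I^i)^{G_1}=\Hom_{G_1}((I^i)^*,X_j)
\]
represents $R\Gamma(G_1,X_j)$. Since $(I^i)^*$ is $G_1$-projective, the
$S$-module $C^i$ is a direct summand of a finite sum of copies of the free
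module $X_j$. It is therefore free, and
\[
C^i/S_+C^i=\bigoplus_c(\overline S_{j+pc}\otimes I^i)^{G_1}.
\]
Thus $C^i$ is generated in degrees $c$ with $0\le c_t\le\delta_t$. In any
degree $c$, its weights are at most $\langle c\rangle+\delta+2(i+1)$.

Splice the two sequences of Lemma \ref{lem-resolution} to obtain a finite free
resolution $P_i$ of $Z_i[-i]$. Then $P_i^0=\Lambda^iE\otimes S$, and the cycles
in this degree are $K_i$. Put
\[
P=\bigoplus_{i=1}^LP_i^{\oplus\mu_i(j)},\qquad
K=\bigoplus_{i=1}^{\delta-2}K_i^{\oplus\mu_i(j)},\qquad
Z=\ker(C^L\to C^{L+1}).
\]
The generators of $C^0$ and of the terms of $P$ lie in a bounded set of
degrees. In these degrees, the weights of $C^0,\dots,C^L$ and of the terms of
$P$ are bounded, so (R2) applies to them for $p\gg0$. Since
\[
\Ext^s(V_b\otimes S(-c),M)=\Ext^s_G(V_b,M_c)
\]
for every equivariant module $M$, the terms of $P$ have no higher $\Ext$ groups
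into subquotients of $C^0,\dots,C^L$. Hence the isomorphism of Proposition
\ref{prop-cohomology}(ii) is represented by a map of complexes
\[
P\longrightarrow[\,C^0/M_j\to C^1\to\cdots\to C^{L-1}\to Z\,],
\]
and its component on $P^0$ lifts to $C^0$. The lift sends $K$ to $M_j$. We
obtain a quasi-isomorphism
\[
[\,K\to P^0\to\cdots\to P^L\,]\longrightarrow
[\,M_j\to C^0\to\cdots\to C^{L-1}\to Z\,].
\]
Its cone is an exact sequence
\[
0\to K\to P^0\oplus M_j\to P^1\oplus C^0\xrightarrow{\partial}P^2\oplus C^1
\to\cdots\to P^L\oplus C^{L-1}\to Z\to0.
\]
The image of $\partial$ is an $n$-th syzygy of $Z$, so it is free. Hence
$\ker\partial$ is a direct summand of the $S$-module $P^1\oplus C^0$. It is
thus free, and its space of generators $W=\ker\partial/S_+\ker\partial$ has
bounded degrees and weights. By (R2), $W$ lifts to a graded $G$-submodule of
$P^0\oplus M_j$. This yields an equivariant isomorphism
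\[
P^0\oplus M_j\cong K\oplus(W\otimes S).
\]
The identity of the theorem follows, with $a_{b,c}(j)$ the multiplicity of
$V_b$ in degree $c$ of the virtual module
$a=W-\sum_i\mu_i(j)\Lambda^iE$.

It remains to compute $a$. We work with graded characters, and in each degree
we allow infinite combinations of the $\ch V_b$. These can be multiplied by
characters of finite-dimensional modules. For a finite-dimensional $G$-module
$X$ put
\[
\Eu(X)=\sum_{b\ge0}(X\otimes V_b^{(1)}:0)\ch V_b.
\]
The Clebsch--Gordan rule gives
$\Eu(X\otimes X'^{(1)})=\Eu(X)\ch X'$. By \eqref{eq-periodic}, the Euler
characteristic of $H^*(B_1,X)$ in weight $b\in\ZZ$ is
\[
\eta(b)=\sum_{s\ge0}\bigl(\dim_{p(b-2s)}X-\dim_{p(b-2s)-2}X\bigr).
\]
For $b\ge0$, the difference $\eta(b)-\eta(-b-2)$ is the sum over $0\le s\le b$.
By the symmetry of weights it equals $(X\otimes V_b^{(1)}:0)$. Apply this to
each degree of $X_j$. From (R1) and Proposition \ref{prop-cohomology} we get
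\[
\ch M_j+\sum_{i\ge1}(-1)^i\mu_i(j)\ch Z_i=\Eu(X_j)
=\Eu\Bigl(\bigoplus_c\overline S_{j+pc}\Bigr)\ch S.
\]
We have $\ch M_j=\ch K+\ch a\,\ch S$, and Lemma \ref{lem-resolution} gives
\[
(-1)^i\ch Z_i=-\ch K_i+\sum_{s+t=i}(-1)^t\ch(\Lambda^sE\otimes V_t)\ch S.
\]
Substituting and dividing by $\ch S$ gives \eqref{eq-a} for all $(b,c)$.
\end{proof}

\section{Existence of the limits}\label{sec-limits}

\subsection*{Reduction to the first Frobenius}
The following lemma is a variant of known uniform convergence results; compare
\cite{tucker}, \cite{pt} and \cite{smirnov}. The use of the discriminant goes
back to \cite[Section 6]{hh}.

\begin{lem}\label{lem-first}
Let $(R,\fm,I)$ be as in Section \ref{sec-notation}, over $k$, with $d\ge1$.
Let $R\subseteq R'$ be a finite extension of domains of rank $\rho$. Then, for
general $\fp$,
\[
\overline\varphi(R_\fp)=\frac{\varphi(F_*R'_\fp)}{\rho\,p^d}+O(1/p).
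\]
\end{lem}

\begin{proof}
An exact sequence $M\to M'\to Q\to0$ gives
$\varphi(M')\le\varphi(M)+\ell(Q/IQ)$. This is clear for the length. For the
free rank, note that if $M'_\fm\to R_\fm^a$ is onto, then the image of $M$ in
$(R/\fm)^a$ has codimension at most $\ell(Q/\fm Q)$.

Fix $0\ne c\in\fm$, and complete it to a system of parameters at $\fm$ by
elements of $I$. Using these parameters we see that
$\ell(R_\fp/(c,I^{[q]}))=O(q^{d-1})$ for general $\fp$, uniformly in $q=p^e$.
Suppose that there are maps in both directions between two $R_\fp$-modules $M$
and $M'$, whose cokernels are killed by $c$ and have at most $g$ generators.
Since $F^e_*$ is exact, we conclude that
\begin{equation}\label{eq-compare}
\varphi(F^e_*M)-\varphi(F^e_*M')=O(gq^{d-1}).
\end{equation}
For a suitable $c$ this applies to $R_\fp^\rho$ and $R'_\fp$, with $g$ bounded.
Hence $\varphi(F_*R'_\fp)=\rho\,\varphi(F_*R_\fp)+O(p^{d-1})$.

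Next let $R_0\subseteq R$ be a Noether normalization. Choose $b_i\in R$ forming
a basis of $\Frac R$ over $\Frac R_0$, and let $c$ be a multiple of their
discriminant. For general $\fp$ the extension remains separable. Thus the
natural map
\[
R_\fp^{p^d}\cong R_\fp\otimes_{R_{0,\fp}}R_{0,\fp}^{1/p}\longrightarrow
R_\fp^{1/p}=F_*R_\fp
\]
is generically an isomorphism, and so it is injective. For $u\in R_\fp^{1/p}$,
the traces of the $ub_i$ lie in the normal ring $R_{0,\fp}^{1/p}$. By Cramer's
rule, $c$ kills the cokernel, so multiplication by $c$ gives a map in the
opposite direction. Both modules have $O(p^d)$ generators. By
\eqref{eq-compare},
\[
\frac{\varphi(F_*^{e+1}R_\fp)}{p^{(e+1)d}}-
\frac{\varphi(F_*^eR_\fp)}{p^{ed}}=O(p^{-e}).
\]
Summing over $e\ge1$ finishes the proof.
\end{proof}

\subsection*{Reduction to standard actions}
Let $S=\Sym(\bigoplus_{t=1}^mV_{\delta_t})$, now over $k$. The number of
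positive weights of $\bigoplus_tV_{\delta_t}$ is
$h=\sum_t\lceil\delta_t/2\rceil$. Let a torus $T$ act faithfully, by a
character on each summand. Let $\wt\colon\ZZ^m\to X^*(T)$ be the corresponding
homomorphism and $\Lambda$ its kernel.

\begin{defn}
The ring $R'=S^{\SL_2\times T}$ is \emph{standard} if
$\dim R'=\epsilon+\rank\Lambda$, where either
\begin{enumerate}
\item[(a)] all $\delta_t$ are zero and $\epsilon=0$, or
\item[(b)] $h\ge3$ and $\epsilon=\delta-3$.
\end{enumerate}
\end{defn}

\begin{lem}\label{lem-standard}
Let $V$ be a representation of a reductive group $H$ of semisimple rank at most
one. Then $k[V]^H$ has a finite extension that is a standard ring.
\end{lem}

\begin{proof}
We use induction on $\dim V$. Replacing $H$ by its identity component gives a
finite extension. Without changing the invariants, we may then assume that $H$
is $T$ or $\SL_2\times T$, that the torus $T$ acts faithfully, and that $H$
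acts with finite kernel.

Suppose that no closed orbit has finite stabilizer. By the Hilbert--Mumford
criterion, $V$ is the union of the sets $H\cdot V_{\lambda\ge0}$, where
$\lambda$ runs over the nontrivial cocharacters of a maximal torus. There are
only finitely many such sets, so one of them is dense. For this $\lambda$, the
restriction $k[V]^H\to k[V^\lambda]^{Z_H(\lambda)}$ is injective. It is finite
by Luna's theorem \cite{luna}, which says that
$V^{H'}\gitq N_H(H')\to V\gitq H$ is finite for every reductive subgroup $H'$.
Since $V^\lambda\ne V$, the induction hypothesis applies.

Otherwise $\dim k[V]^H=\dim V-\dim H$. The ring is then standard unless
$H=\SL_2\times T$ and $h\le2$. In that case the nontrivial part of the
$\SL_2$-module $V$ is one of
\[
V_1,\quad V_2,\quad V_3,\quad V_4,\quad V_1\oplus V_1,\quad V_1\oplus V_2,
\quad V_2\oplus V_2.
\]
It is classical that $k[V]^{\SL_2}$ is then a polynomial ring on
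multihomogeneous generators. So $k[V]^H$ is the ring of invariants of a smaller
representation of $T$.
\end{proof}

\subsection*{Counting summands}

\begin{prop}\label{prop-count}
In the situation of Lemma \ref{lem-first}, suppose that $R'$ is standard. Then
there is a rational number $\lambda$ such that
$\varphi(F_*R'_\fp)=\lambda p^d+O(p^{d-1})$ for general $\fp$.
\end{prop}

\begin{proof}
For $\xi\in X^*(T)$ and a finite equivariant module $M$, let
\[
\Gamma_\xi(M)=\bigoplus_{\wt c=-\xi}M_c^{\SL_2}.
\]
This is an additive and left exact functor to finite $R'$-modules.

\emph{Step 1: base change.} For $p>n$, the exterior powers of
$\bigoplus_tV_{\delta_t}$ are summands of its tensor powers. By (R4) and the
Koszul complex, $S$ has a good filtration over $\FF_p$. The same then holds for
$W\otimes S$, where $W$ is any of $V_b$, $\Lambda^iE$ and
$\Lambda^iE\otimes V_1$. The invariants of $W\otimes S$ over $\ZZ$ form a
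saturated subgroup, so (R4) shows that they reduce modulo $p$ to the invariants
over $\FF_p$. By \cite{seshadri}, they form a finite module over the finitely
generated ring of invariants of $S$ over $\ZZ$. We use these integral forms as
models. By left exactness, each of the modules $\Gamma_\xi(V_b\otimes S(-c))$
and $\Gamma_\xi(K_i)$ in characteristic $p\gg0$ is the reduction of the
corresponding module over $k$. By \eqref{eq-constant}, the value of $\varphi$
on it is the same for all general $\fp$.

\emph{Step 2: the summands.} Write each degree in $\Lambda$ as $j+pc$ with
$j\in J$. Over $\FF_p$ this gives
\begin{equation}\label{eq-sum}
F_*R'=\bigoplus_\xi\ \bigoplus_{j\in J,\ \wt j=p\xi}\Gamma_\xi(M_j),
\end{equation}
where $\xi$ runs over the finite set $\wt(\ZZ^m)\cap\wt([0,1]^m)$. The
decomposition extends to the perfect field $A/\fp$. We fix $\xi$ and put
$\Phi(p,j)=\varphi(\Gamma_\xi(M_j))$. In case (a) we have $M_j\cong S$, so
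$\Phi$ is constant. We claim that in both cases
\begin{equation}\label{eq-bound}
\Phi(p,j)=O(p^\epsilon)\quad\text{uniformly in }j.
\end{equation}

In case (b), Theorem \ref{thm-decomposition} and the Krull--Schmidt theorem
show that every indecomposable summand of $M_j$ is a summand of some $K_i$, or
of some $V_b\otimes S(-c)$ with $(b,c)\in\Sigma$. By Step 1,
$\varphi\circ\Gamma_\xi$ is bounded on these summands. They are torsion-free,
so it suffices to show that $\rank M_j\le p^{\delta-3}$.

A general system of forms has $\delta\ge3$ distinct roots in total, so its
stabilizer in $\SL_2\times\GG_m^m$ is finite. The $m+3$ derivations given by
the Lie algebra of this group are therefore linearly independent over
$\Frac S$, in characteristic zero and hence for $p\gg0$. By Jacobson's
correspondence, their field of constants has degree at most
$p^{n-m-3}=p^{\delta-3}$ over $\Frac S^p$. The ratio of two nonzero elements of
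$M_j$ lies in this field. This proves \eqref{eq-bound}.

\emph{Step 3: the shape of $\Phi$ in case (b).} Define $D(u)$ by
\[
\sum_{u\in\NN}D(u)z^u=\prod_{t=1}^m\prod_{s=1}^{\delta_t}\frac1{1-z^s},
\]
and put $D(u)=0$ for $u\notin\NN$. Every pole of this product other than $z=1$
has order at most $\sum_t\lfloor\delta_t/2\rfloor=\delta-h\le\epsilon$. By
partial fractions, there is a polynomial $D_0$ with rational coefficients such
that
\begin{equation}\label{eq-D}
D(u)=D_0(u)+O((1+u)^{\epsilon-1})\qquad(u\in\NN).
\end{equation}
The error term is zero if $\epsilon=0$. The Cayley--Sylvester formula says
that, for $j\in\NN^m$,
\[
\sum_u(\dim_{\langle j\rangle-2u}S_j)\,z^u=
\prod_{t=1}^m\prod_{s=1}^{\delta_t}\frac{1-z^{j_t+s}}{1-z^s}.
\]
Hence, for fixed $a,b\in\ZZ$ and $c\in\NN^m$, the function
$\dim_{pb+a}S_{j+pc}$ of $(p,j)$ is a fixed integral combination of functions
$D(\beta(p,j)/2)$, where each $\beta$ is an affine form with integer
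coefficients. By the Koszul complex on the $p$-th powers of the variables, the
same is true with $\overline S$ in place of $S$. For $j\in J$, only
$|s|\le\delta$ contributes to \eqref{eq-mu}. So the same is true of
$\mu_i(j)$, and by \eqref{eq-a} of $a_{b,c}(j)$. By Theorem
\ref{thm-decomposition} and Step 1, it is true of $\Phi$.

\emph{Step 4: summation.} Choose $j_1\in\ZZ^m$ with $\wt j_1=\xi$, and write
$j=pj_1+l$ with $l\in\Lambda$. Put $r=\rank\Lambda$, so that $d=\epsilon+r$. We
sum over one coset of $2\Lambda$ at a time. Since $p$ is odd, each form $\beta$
then has constant parity.

Consider the forms $\beta$ together with the forms $j_t$ and $p-1-j_t$ that
define $J$, as affine forms in $(p,l)$. Their nonzero linear parts cut
$\RR_{>0}\times\Lambda_\RR$ into finitely many open rational cones. Call
$(p,l)$ \emph{exceptional} if, for one of these forms with nonzero linear part,
the linear part at $(p,l)$ is at most the constant term in absolute value. For
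large $p$ there are $O(p^{r-1})$ exceptional points with $j\in J$. By
\eqref{eq-bound}, they contribute $O(p^{d-1})$.

On the other points of a given cone, all the forms have constant sign. In
particular, either all of these points or none of them satisfy $j\in J$.
Consider a cone of the first kind. Its slice $\Delta$ at $p=1$ is a bounded
rational polytope. By \eqref{eq-D}, on its nonexceptional points we have
\[
\Phi=g(p,l)+O(p^{\epsilon-1})
\]
for a polynomial $g$ with rational coefficients. We must have
$\deg g\le\epsilon$. Otherwise, choose $l_0\in\Delta$ such that the leading
form of $g$ is nonzero at $(1,l_0)$; then points $l=pl_0+O(1)$ of our coset
violate \eqref{eq-bound} for large primes $p$.

Let $g_\epsilon$ be the part of $g$ of degree $\epsilon$. Comparing a Riemann
sum with an integral, we find that the cone contributes
\[
p^{\epsilon+r}\int_\Delta g_\epsilon(1,l)\,dl+O(p^{\epsilon+r-1}),
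\]
where $2\Lambda$ has covolume one. The integral is a rational number. Summing
over the finitely many cones, cosets and characters $\xi$ in \eqref{eq-sum}
proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $H$ be the stabilizer of $x$. It is reductive. By
\cite[Theorem 1.1]{alper-local}, $H$ acts on the miniversal deformation ring of
$x$, and the ring of invariants is $\widehat\cO_{Y,y}$. Since $\cX$ is smooth,
the deformation ring is a power series ring. Since $H$ is linearly reductive,
the action is linear in suitable coordinates. Thus $\widehat\cO_{Y,y}$ is the
completion of $R=k[V]^H$ at its vertex $\fm$, for some representation $V$.

By Artin approximation \cite[Corollary 2.6]{artin}, $(Y,y)$ and
$(\Spec R,\fm)$ have a common \'etale neighborhood. So it suffices to treat $R$
and an arbitrary $\fm$-primary ideal. The case $\dim R=0$ is trivial.
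Otherwise, Lemma \ref{lem-standard} provides a standard finite extension $R'$.
By Lemma \ref{lem-first} and Proposition \ref{prop-count},
$\overline\varphi(R_\fp)=\lambda/\rho+O(1/p)$ for general $\fp$.
\end{proof}

\begin{remark}\label{rem-rank}
The hypothesis on the rank enters through Proposition \ref{prop-periodicity}
and the complex \eqref{eq-periodic}, which both use that $U$ has dimension one.
We do not have a substitute for them in higher rank.
\end{remark}

\section{The $F$-signature of the invariants of binary forms}
\label{sec-formula}

In this section we keep the notation of Theorem \ref{thm-formula}. We put
$G=\SL_2$, $S=k[V]$ and $R=S^G$.

\subsection*{Free summands}
Let $\zeta\ne\pm1$ be a diagonal element of $G$. It cannot act trivially on two
adjacent weight spaces of $V_{\delta_t}$, so $V^\zeta$ has codimension at least
$h\ge3$. This codimension is even, by the symmetry of weights. Hence
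\begin{equation}\label{eq-codim}
\operatorname{codim}V^\zeta\ge4.
\end{equation}

\begin{lem}\label{lem-free}
Over $k$, the $R$-modules $(V_b\otimes S)^G$ for $b>0$, and $K_i^G$ for
$1\le i\le\delta-3$, have free rank zero.
\end{lem}

\begin{proof}
Let $G_0\subseteq\{\pm1\}$ be the kernel of the action. Let
$V^\circ\subseteq V$ be the open set of points with closed orbit and stabilizer
$G_0$. Its complement is covered by $G\cdot V_{\ge0}$, where $V_{\ge0}$ is the
sum of the weight spaces of nonnegative weight, and by the finitely many sets
$G\cdot V^\zeta$ with $\zeta\notin G_0$ diagonal. The first set has codimension
at least $h-1\ge2$. The others have codimension at least two as well. This
follows from \eqref{eq-codim} if $\zeta\ne-1$, and it is clear if $\zeta=-1$.
Moreover, $V^\circ$ is a $G/G_0$-torsor over an open subset of $\Spec R$. In
particular, $\dim R=n-3$.

Let $M$ be a reflexive equivariant module, and suppose that $u\in M^G$ and
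$\sigma\colon M^G\to R$ satisfy $\sigma(u)\notin\fm$. On $V^\circ$, the direct
summand $M^{G_0}$ of $M$ is the pullback of $M^G$. So $\sigma$ extends to an
$S$-linear map $M\to S$, and this map sends $u$ outside $S_+$. For
$M=V_b\otimes S$ with $b>0$ this is impossible, since $M^G\subseteq S_+M$.

The module $K_i$ is reflexive, being the kernel of a map of free modules. It
remains to see that every map $K_i\to S$ has image in $S_+$. The map $\psi$ is
surjective off the support of $Z_1$, which has codimension $\delta-1\ge2$.
There $K_i=\Lambda^i\ker\psi$, and $\ker\psi$ has rank $\delta-2$. Hence the
wedge product identifies $K_{\delta-2-i}$ with $\Hom(K_i,K_{\delta-2})$. By
Lemma \ref{lem-resolution}, the modules $K_i$ and $K_{\delta-2-i}$ are
generated in total degrees $i+2$ and $\delta-i$, while $K_{\delta-2}$ is free
on one generator of total degree $\delta$. So the wedge product has image in
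$S_+K_{\delta-2}$.
\end{proof}

\subsection*{Evaluation of the limit}

\begin{proof}[Proof of Theorem \ref{thm-formula}]
Put $\mu_i=\sum_{j\in J}\mu_i(j)$. We apply \eqref{eq-sum} with $T$ trivial,
together with Theorem \ref{thm-decomposition} and Step 1 of the proof of
Proposition \ref{prop-count}. By Lemma \ref{lem-free}, only $K_{\delta-2}$ and
the modules $S(-c)$ contribute to the free rank. For $p\gg0$ we obtain
\begin{equation}\label{eq-frk}
\frk(F_*R_p)=(\overline S:0)+\mu_{\delta-2}
-\sum_{s+t\ge1}(-1)^t\mu_{s+t}\,(\Lambda^sE:t).
\end{equation}

We compute $\mu_0$ and $\mu_1$. Put $\vartheta_r=\pi r/p$ and
$z_r=e^{\sqrt{-1}\vartheta_r}$. Fourier inversion on $\ZZ/2p$ turns
\eqref{eq-mu} into
\[
\mu_i=\frac2p\sum_{r=1}^{p-1}(-1)^{i(r-1)}\sin^2\vartheta_r\,\ch N(z_r).
\]
The module $N$ is the tensor product of the modules
$\Sym^{p-1}(V_b\oplus V_0)$ for $b=\delta_1,\dots,\delta_m$. The character of
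such a factor at $z_r$ is the divided difference of $x^{p+b}$ at the $b+2$
nodes $1,z_r^b,z_r^{b-2},\dots,z_r^{-b}$. We may replace $x^{p+b}$ by
$x^{p+b}-(-1)^{rb}x^b$, which vanishes at the last $b+1$ nodes. If $b$ is even,
then $1$ is a double node. The value is therefore
\[
\frac{1-(-1)^r}{\prod_w(1-z_r^w)}\quad(b\text{ odd}),\qquad
\frac{p}{\prod_w(1-z_r^w)}\quad(b\text{ even}),
\]
where $w$ runs over the nonzero weights of $V_b$. Set
\[
g(\vartheta)=\frac{\sin^2\vartheta}{\prod_{i=1}^h4\sin^2(w_i\vartheta/2)}.
\]
Since $m-o=n-2h$, we get
\begin{equation}\label{eq-mu0}
\mu_0=2p^{n-2h-1}\sum_{r=1}^{p-1}(1-(-1)^r)^o\,g(\vartheta_r).
\end{equation}

If $o>0$, only odd $r$ contribute, so $\mu_1=\mu_0$. If $o=0$, then $\delta$ is
even and all weights of $E$ are odd, so only $\mu_0$ occurs in \eqref{eq-frk}.
Moreover $\sum_{s,t\ge0}(-1)^t(\Lambda^sE:t)=\gamma$, and the term $s=t=0$
equals $1$. In both cases, therefore,
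\begin{equation}\label{eq-exact}
\frk(F_*R_p)=(\overline S:0)-(\gamma-2)\mu_0.
\end{equation}
By the Weyl integration formula,
\begin{equation}\label{eq-weyl}
(\overline S:0)=\frac{2p^{n-2h}}\pi\int_0^\pi g(\vartheta)
\prod_{i=1}^h4\sin^2(pw_i\vartheta/2)\,d\vartheta.
\end{equation}

Near $\vartheta=0$ we have
$g(\vartheta)\sim\vartheta^{2-2h}/(w_1\cdots w_h)^2$. If $o=0$, then
\eqref{eq-mu0} and \eqref{eq-weyl} are symmetric under
$\vartheta\mapsto\pi-\vartheta$, so the endpoint $\pi$ contributes as much as
$0$ does. Every other pole of $g$ in $[0,\pi]$ has order at most $2h-4$. In the
interior this follows from \eqref{eq-codim}. At $\pi$ it follows from the
existence of an odd weight. The points $\vartheta_r$ stay at distance at least
a constant multiple of $1/p$ from all the poles. Hence, outside fixed
neighborhoods of the $\kappa$ main poles, both the terms of the sum in
\eqref{eq-mu0} and the integrand in \eqref{eq-weyl} are $O(p^{2h-4})$. These
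parts contribute $O(p^{n-4})$ to $\mu_0$ and to $(\overline S:0)$.

Near the main poles we put $\vartheta=u/p$ and use dominated convergence. This
gives
\begin{align*}
\frac{\mu_0}{p^{n-3}}&\longrightarrow\frac{2\kappa}{(w_1\cdots w_h)^2}
\sum_{r\ge1}\frac{(1-(-1)^r)^o}{(\pi r)^{2h-2}},\\
\frac{(\overline S:0)}{p^{n-3}}&\longrightarrow
\frac{2\kappa}{(w_1\cdots w_h)^2}\cdot\frac1\pi\int_0^\infty
u^{2-2h}\prod_{i=1}^h4\sin^2(w_iu/2)\,du.
\end{align*}
The last integrand is the Fourier transform of the continuous, compactly
supported function
\[
x\longmapsto-\sum_lc_l\,\frac{\max(x+l,0)^{2h-3}}{(2h-3)!}.
\]
By Fourier inversion at $x=0$, the integral divided by $\pi$ equals
$-\sum_{l>0}c_l\,l^{2h-3}/(2h-3)!$. The theorem now follows from
\eqref{eq-exact} and Lemma \ref{lem-first} with $R'=R$.
\end{proof}

\begin{example}\label{ex-values}
The table lists the ingredients of Theorem \ref{thm-formula} in a few cases.
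The column labelled $\sum_r$ gives the value of the infinite series.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c|c}
V&\kappa&w_1\cdots w_h&\sum_{l>0}c_l\,l^{2h-3}&\gamma&\sum_r&\lim s(R_p)\\ \hline
V_1^{\oplus3}&1&1&-6&8&1/12&1\\
V_1^{\oplus4}&1&1&-80&16&1/60&13/15\\
V_5&1&15&-32&8&1/48&5/108\\
V_6&2&48&-160&3&1/90&2399/51840\\
V_2^{\oplus3}&2&8&-48&5&1/90&239/480
\end{array}
\]
The first two rows can be checked against known results. The first ring is a
polynomial ring. The second is the quadric in six variables, for which
$s=2-\ehk$ and $\ehk\to17/15$ by \cite{gm}. The last row is the singularity at
the trivial bundle of the moduli space of rank two bundles with trivial
determinant on a curve of genus three.
\end{example}

\end{document}
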